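\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\B}{\mathsf{B}}
\newcommand{\YES}{\mathsf{YES}}
\newcommand{\NO}{\mathsf{NO}}
\newcommand{\tsat}{\textup{-3-}\mathsf{SAT}}
\newcommand{\tsatB}{\tsat\textup{-}\B}
\newcommand{\AEsat}{\forall\exists\tsat}
\newcommand{\AEsatB}{\forall\exists\tsatB}

\title{A Short Proof of the Hardness of Satisfiability with Bounded
Occurrences in the Polynomial-Time Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Haviv, Regev, and Ta-Shma proved that $\AEsat$ with bounded
occurrences is $\Pi_2$-hard to approximate, even with perfect
completeness. They treat the universal variables with
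superconcentrators and the existential variables with expanders. We
give a shorter proof that uses no superconcentrators and treats both
kinds of variables in one argument.

Specifically, we add one rule to the expander reduction of
Papadimitriou and Yannakakis. The existential player orients the edges
of the expander, and may overrule the universal bit at a vertex only if
more edges enter that vertex than leave it. Completeness follows from
Hall's theorem and soundness from a count of degrees. The same
reduction works in the higher levels of the polynomial-time hierarchy.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of $\AEsat$ is a game played on a $3$-CNF formula
$\Psi(X,Y)$. The universal player assigns the variables in $X$, and the
existential player then assigns those in $Y$, trying to satisfy $\Psi$.
In the gap version $\AEsat[1-\eps,1]$ we are promised that either the
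existential player can always satisfy every clause, or the universal
player can force at least an $\eps$ fraction of the clauses to be
false. Ko and Lin~\cite{KL} proved that the gap version is $\Pi_2$-hard
for some $\eps>0$.

Our subject is the problem $\AEsatB$, in which no variable has more
than $\B$ occurrences. In 1995 Ko and Lin obtained a $\Pi_2$-hard gap
for it, but their $\YES$ instances were not fully satisfiable, and they
asked whether perfect completeness is possible (see the account
in~\cite[Section~1]{HRT}). Haviv, Regev, and Ta-Shma answered with the
following theorem, of which we give a simpler proof.

\begin{theorem}[\cite{HRT}]\label{thm:main}
There are constants $\B$ and $\eps>0$ for which $\AEsatB[1-\eps,1]$ is
$\Pi_2$-hard, even on formulas with exactly $3$ literals in every
clause.
\end{theorem}

The theorem is the starting point of $\Pi_2$-hardness results for the
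covering radius of lattices~\cite{HR} and of LDPC codes~\cite{BM}. We
know of no earlier proof other than the original one.

Let us outline the two proofs. For an existential variable, both follow
Papadimitriou and Yannakakis~\cite{PY}: each occurrence gets its own
copy of the variable, and the copies are compared along the edges of an
expander. This fails for a universal variable, whose owner would
violate the comparisons on purpose. The idea of~\cite{HRT}, which we
keep, is to let the universal player supply many bits and to let the
existential player adopt their majority value. She must justify her
choice with a certificate that can be checked locally. In~\cite{HRT}
the certificate is a family of vertex-disjoint paths through a modified
superconcentrator, built from~\cite{AC}. Four types of clauses, one of
them weighted, check these paths. The soundness proof first normalizes
the assignment and then traces the paths backwards, and a separate
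reduction deals with the existential variables.

Our certificate is an orientation of the expander that the reduction
of~\cite{PY} already provides. A copy may differ from the universal bit
at its vertex only if the indegree of that vertex exceeds its
outdegree. In an expander, any half of the vertices can be given such a
surplus, so the majority value can always be justified. On the other
hand, a set of vertices that all have a surplus has at least as many
boundary edges as vertices, \emph{whatever its size}. This is the
inequality that expansion gives for minorities, and so one soundness
argument serves both kinds of variables. The results we import are the
gap theorem of~\cite{KL} and the existence of explicit expanders, both
also used in~\cite{HRT}, and Hall's marriage theorem.

Section~\ref{sec:prelim} states these tools and proves a lemma on
orientations, and Section~\ref{sec:main} contains the proof of
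Theorem~\ref{thm:main}. The last two sections are not needed for it.
They recover two refinements from~\cite{HRT}: the value $\B=3$
(Section~\ref{sec:occ}) and the version with more alternations
(Section~\ref{sec:higher}).

\section{Preliminaries}\label{sec:prelim}

\subsection{$\Pi_2$ satisfiability problem}

By a $3$-CNF formula we mean a list of clauses with at most three
literals each. An \emph{occurrence} of a variable is a position in a
clause that holds the variable or its negation.

\begin{definition}\label{def:gap}
The input of $\AEsat[1-\eps,1]$ is a $3$-CNF formula $\Psi(X,Y)$ with
$m\ge1$ clauses. It is a $\YES$ instance if every assignment to $X$
extends to an assignment satisfying $\Psi$. It is a $\NO$ instance if
there is an assignment to $X$ all of whose extensions falsify at least
$\eps m$ clauses. The problem $\AEsatB[1-\eps,1]$ is the restriction to
formulas with at most $\B$ occurrences of each variable.
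\end{definition}

We reduce from the same problem as~\cite{HRT}. It places no bound on
the number of occurrences.

\begin{theorem}[\cite{KL}]\label{thm:KL}
There is a constant $\eps_0>0$ for which $\AEsat[1-\eps_0,1]$ is
$\Pi_2$-hard.
\end{theorem}

\subsection{Expanders and orientations}

Our graphs may have parallel edges but have no loops. For a set $S$ of
vertices, $\partial S$ is the set of edges with exactly one endpoint in
$S$.

\begin{lemma}[Explicit expanders; see {\cite[Lemma~2.1]{Dinur}}]
\label{lem:exp}
There is a constant $d$ such that for every $n\ge1$ one can construct,
in time polynomial in $n$, a graph $H_n$ with $n$ vertices and degrees
at most $d$ in which $|\partial S|\ge2|S|$ whenever $|S|\le n/2$.
\end{lemma}

The usual statement allows loops and has some constant $h>0$ in place
of $2$. To get the form above, delete the loops and repeat each edge
$\lceil 2/h\rceil$ times.

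Call a vertex of an oriented graph \emph{heavy} if its indegree is
larger than its outdegree. Part~(b) of the next lemma is a special case
of the classical theorems on orientations with degree
bounds~\cite{Hakimi,FG}. The lemma is also a finite analogue of the
characterization of non-amenable spaces by ``Ponzi
schemes''~\cite{BW}.

\begin{lemma}\label{lem:orient}
\leavevmode
\begin{enumerate}
\item[(a)] In any oriented graph, every set $S$ of heavy vertices
satisfies $|S|\le|\partial S|$.
\item[(b)] For every set $S$ of at most $n/2$ vertices of $H_n$, some
orientation of $H_n$ makes all the vertices of $S$ heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Sum indegree minus outdegree over $S$. The sum is at least $|S|$.
An edge inside $S$ contributes $0$ to it, and an edge of $\partial S$
contributes $\pm1$.

(b) Give each $v\in S$ exactly $\lfloor\deg(v)/2\rfloor+1$ tokens, and
say that an edge is available to a token of $v$ if it is incident to
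$v$. By Hall's theorem~\cite{Hall}, the tokens can be matched to
distinct available edges provided that every set $A$ of tokens has at
least $|A|$ available edges in total. If $T\subseteq S$ is the set of
owners of the tokens in $A$, these are the edges that meet $T$, and
their number is
\[
\frac12\Bigl(\sum_{v\in T}\deg(v)+|\partial T|\Bigr)
\;\ge\;\sum_{v\in T}\Bigl(\frac{\deg(v)}2+1\Bigr)\;\ge\;|A|.
\]
So the matching exists. Direct each matched edge towards the owner of
its token, and the other edges arbitrarily. Then more than half of the
edges at each $v\in S$ enter $v$.
\end{proof}

\section{Hardness of approximation for $\AEsatB$}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Let $\Psi(X,Y)$ be an instance of
$\AEsat[1-\eps_0,1]$ with $m$ clauses, and discard any variable that
does not occur in it. Step~1 turns $\Psi$ into a system of Boolean
constraints of constant size in which every variable, universal or
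existential, is used a constant number of times. Step~2 is the routine
translation of these constraints into clauses.

\subsection{Step 1}

\subsubsection{The reduction}

For each variable $z\in X\cup Y$, let $V_z$ be the set of its
occurrences, and let $G_z$ be a copy of the expander $H_{|V_z|}$ on the
vertex set $V_z$. The new variables are as follows.
\begin{itemize}
\item For every $z\in X\cup Y$, each vertex $v\in V_z$ gets an
existential variable $c_v$, its \emph{copy} of $z$.
\item For every $x\in X$, each vertex $v\in V_x$ also gets a universal
variable $u_v$, and each edge of $G_x$ gets an existential variable
whose two values stand for the two directions of that edge.
\end{itemize}
An assignment thus orients $G_x$ for every $x\in X$. There are two
types of constraints.
\begin{enumerate}
\item \textbf{Clause constraints:} Take each clause of $\Psi$ and
replace the variable at each of its occurrences $v$ by $c_v$, keeping
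the negations.
\item \textbf{Vertex constraints:} For each $z\in X\cup Y$ and
$v\in V_z$ there is one constraint, which requires that
\begin{enumerate}
\item[(i)] $c_v=c_w$ for every neighbor $w$ of $v$ in $G_z$, and
\item[(ii)] if $z\in X$ and $c_v\ne u_v$, then $v$ is heavy.
\end{enumerate}
\end{enumerate}
There are at most $m+3m=4m$ constraints. Each involves at most $2d+2$
variables, and each variable is involved in at most $d+2$ of them.

\subsubsection{Completeness}\label{sec:complete}

Suppose that $\Psi$ is a $\YES$ instance, and fix any values of the
variables $u_v$. For $x\in X$ let $t(x)$ be a majority value of
$(u_v)_{v\in V_x}$, with ties broken arbitrarily. Extend $t$ to $Y$ so
that it satisfies $\Psi$, and put $c_v=t(z)$ for all $z$ and all
$v\in V_z$. The clause constraints and the conditions~(i) now hold. For
$x\in X$, at most half of the vertices $v\in V_x$ have $c_v\ne u_v$,
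and by Lemma~\ref{lem:orient}(b) we can orient $G_x$ so that all of
these are heavy. This gives~(ii), so every constraint is satisfied.

\subsubsection{Soundness}\label{sec:sound}

Suppose that $\Psi$ is a $\NO$ instance, as witnessed by an assignment
$t$ to $X$. Put $u_v=t(x)$ for all $x\in X$ and $v\in V_x$, and fix any
values of the new existential variables. Extend $t$ to $Y$ by letting
$t(y)$ be a majority value of $(c_v)_{v\in V_y}$. Call a vertex
$v\in V_z$ \emph{wrong} if $c_v\ne t(z)$, and let $b_z$ be the number
of vertices of $V_z$ whose constraint is violated.

\begin{claim}\label{clm:wrong}
For every $z\in X\cup Y$, at most $(d+1)b_z$ vertices of $V_z$ are
wrong.
\end{claim}

\begin{proof}
Let $S$ be the set of wrong vertices of $V_z$ whose constraint is
satisfied. At most $b_z$ wrong vertices lie outside $S$, so it is
enough to show that
\[
|S|\;\le\;|\partial S|\;\le\;d\,b_z .
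\]
If $z\in Y$, then $|S|\le|V_z|/2$ by the choice of $t(z)$, and the
first inequality follows from Lemma~\ref{lem:exp}. If $z\in X$, then
every $v\in S$ has $c_v\ne t(z)=u_v$ and so is heavy by~(ii), and the
first inequality is Lemma~\ref{lem:orient}(a).

For the second inequality, consider an edge joining $v\in S$ to
$w\notin S$. By condition~(i) at $v$, the vertex $w$ is wrong. As it is
not in $S$, its constraint is violated. There are at most $b_z$ such
vertices $w$, and each has degree at most $d$.
\end{proof}

The assignment $t$ falsifies at least $\eps_0m$ clauses of $\Psi$. Each
of them either contains a wrong occurrence or yields a violated clause
constraint, and every occurrence lies in just one clause. Hence, if $a$
clause constraints are violated,
\[
\eps_0m\;\le\;a+(d+1)\sum_z b_z .
\]
The total number $a+\sum_z b_z$ of violated constraints is therefore at
least $\eps_0m/(d+1)$.

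\subsection{Step 2}

\paragraph{The reduction:}
Write each constraint as a CNF formula, with one clause for each
assignment to its variables that violates it. Then repeatedly replace a
clause $(\ell_1\lor\ell_2\lor R)$ with more than three literals by
$(\ell_1\lor\ell_2\lor s)\land(\lnot s\lor R)$, and a clause $C$ with
fewer than three by $(C\lor s)\land(C\lor\lnot s)$, where $s$ is a new
existential variable each time. Every constraint becomes a group of at
most $K$ clauses, each on exactly three distinct variables, where $K$
depends only on $d$. Let $\Psi'$ consist of all these groups. It is
computable in polynomial time, it has $m'\le4Km$ clauses, and each
variable occurs in it at most $\B=(d+2)K$ times.

\paragraph{Correctness:}
An assignment satisfies a constraint if and only if it extends to the
new variables so as to satisfy the whole group of that constraint, and
no two groups share a new variable. So if $\Psi$ is a $\YES$ instance,
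then $\Psi'$ is one too, by Section~\ref{sec:complete}. If $\Psi$ is a
$\NO$ instance, then every extension of the universal assignment of
Section~\ref{sec:sound} falsifies at least $\eps_0m/(d+1)\ge\eps m'$
clauses of $\Psi'$, where $\eps=\eps_0/(4K(d+1))$. Together with
Theorem~\ref{thm:KL}, this proves Theorem~\ref{thm:main}.\qed

\section{On the number of occurrences}\label{sec:occ}

It is observed in~\cite[Section~4]{HRT} that two occurrences of each
universal variable and three of each existential variable suffice, and
that neither number can be lowered unless the hierarchy collapses. Here
is the standard argument for the first statement, arranged so that
every clause keeps exactly three literals.

Start from $\Psi'$. For each variable $z$, replace its $k$ occurrences
($1\le k\le\B$) by new existential variables $z_1,\dots,z_k$, and add
the cycle of implications $z\to z_1\to\dots\to z_k\to z$. Write each
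implication $\alpha\to\beta$ as $(\lnot\alpha\lor\beta\lor p)$, with a
new universal variable $p$ each time. Now each $z$ occurs twice, each
$z_i$ three times and each $p$ once, and there are at most $7m'$
clauses.

In a $\YES$ instance the existential player plays as before and sets
$z_i=z$. In a $\NO$ instance the universal player plays as before and
sets every $p$ to false. Whatever the reply, the values of the old
variables falsify at least $\eps m'$ clauses of $\Psi'$. Each of these
is either false in its new form as well, or contains a variable whose
cycle has a false clause. One variable accounts for at most $\B$ of
them. So at least $\eps m'/\B$ clauses of the new formula are false,
which is at least an $\eps/(7\B)$ fraction.

\section{Extension to higher levels of the hierarchy}\label{sec:higher}

For a longer quantifier prefix, the two players assign the blocks of
variables in turn. In a $\YES$ instance the existential player has a
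strategy that satisfies all the clauses. In a $\NO$ instance the
universal player has a strategy that falsifies at least an $\eps$
fraction of them.

\begin{theorem}[\cite{HRT}]\label{thm:higher}
There is a constant $\B$ such that for every $r\ge1$ and some
$\eps=\eps(r)>0$, the problems $(\forall\exists)^r\tsatB[1-\eps,1]$ and
$\exists(\forall\exists)^r\tsatB[1-\eps,1]$ are complete for $\Pi_{2r}$
and $\Sigma_{2r+1}$ respectively, even on formulas with exactly $3$
literals in every clause.
\end{theorem}

\begin{proof}
Membership holds because the $\YES$ condition is itself a $\Pi_{2r}$ or
$\Sigma_{2r+1}$ statement. For hardness we start, as does~\cite{HRT},
from the general form of Theorem~\ref{thm:KL}: with no bound on
occurrences and at most three literals per clause, the two problems are
hard for these classes with some gap $\eps_0=\eps_0(r)>0$~\cite{KL}.

Write the prefix of $\Psi$ as
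$\forall X_1\exists Y_1\cdots\forall X_j\exists Y_j$, where $X_1$ may
be empty, and apply the reduction of Section~\ref{sec:main} with
$X=\bigcup_iX_i$ and $Y=\bigcup_iY_i$. Put the variables that Step~1
creates for $z\in X_i\cup Y_i$ in the $i$th universal or the $i$th
existential block, according to their type. Put the variables created
in Step~2 in the last block.

A player with a winning strategy for $\Psi$ builds the assignment $t$
round by round. In a $\YES$ instance, the existential player defines
$t$ on $X_i$ by the majorities of the $u_v$, takes $t$ on $Y_i$ from
her strategy, and sets the copies and orientations of round $i$ as in
Section~\ref{sec:complete}. The final $t$ satisfies $\Psi$, so all the
constraints hold.

In a $\NO$ instance, the universal player takes $t$ on $X_i$ from his
strategy and puts $u_v=t(x)$ for $x\in X_i$ and $v\in V_x$. After the
reply he defines $t$ on $Y_i$ by the majorities of the $c_v$. The final
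$t$ falsifies at least $\eps_0m$ clauses of $\Psi$, and it is related
to the $u_v$ and $c_v$ exactly as in Section~\ref{sec:sound}. So at
least $\eps_0m/(d+1)$ constraints are violated. In both cases Step~2
applies unchanged, with the same $\B$.
\end{proof}

\end{document}
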